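\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbf R}
\newcommand{\Hg}{\mathcal H}
\newcommand{\Yg}{\mathcal Y}
\newcommand{\Cg}{\mathcal C}
\newcommand{\ax}{\langle x\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Tr}{\operatorname{Tr}^{+}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}
\title{Schr\"odinger equations with drifting strong magnetic fields and critical potentials}
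\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence and uniqueness of unitary propagators for
$i\pa_tu=-(\nabla-iA(t,x))^2u+V(t,x)u$ when the magnetic field $B$ is strong at
infinity, extending a theorem of Aiba and Yajima in two directions. First, the
electric field may be as large as $|x||B|$, instead of $|B|^{1/2}$, if it is
balanced by a drift with bounded gradient. For nondegenerate fields of order $m$
this admits all symbols $A$ of order $m+1$ and $V$ of order $m+2$, of either sign.
Second, we reach the critical lower bound $V\geq-|B|-C(1+|x|^2)$. Explicit examples
show that the order $m+2$, the coefficient of $|B|$ and the exponents in our
conditions on $\nabla B$ are optimal. They also give a negative answer to a
question of Aiba and Yajima on Iwatsuka's selfadjointness theorem.
\end{abstract}

\section{Introduction, Theorems}

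Let $d\geq2$ and $I=[0,T]$. The subject of this paper is the Cauchy problem in
$\Hg=L^2(\R^d)$ for
\begin{equation}\label{Seq}
i\pa_tu=H(t)u\equiv-\nabla_{A(t)}^2u+V(t,x)u,\qquad \nabla_A=\nabla-iA,
\end{equation}
with real potentials $A\in L^2_\loc(I\times\R^d)$ and $V\in L^1_\loc(I\times\R^d)$.
We write $(u,v)=\int u\bar v\,dx$ and $\ax=(1+|x|^2)^{1/2}$. A dot denotes $\pa_t$,
and $\nabla$ acts on spatial variables. Constants $C$ never depend on $t$.

\begin{definition}
A solution of \eqref{Seq} is a weakly continuous function $u\colon I\to\Hg$ such
that $\nabla_Au$ and $|V|^{1/2}u$ belong to $L^2_\loc(I\times\R^d)$ and
\begin{equation}\label{weak}
\int_I\{i(u,\dot\psi)+(\nabla_Au,\nabla_A\psi)+(Vu,\psi)\}\,dt=0,
\quad\psi\in C_0^\infty((0,T)\times\R^d).
\end{equation}
We call \eqref{Seq} well posed if there are operators $U(t,s)$ and subspaces
$C_0^\infty(\R^d)\subset\Yg(t)\subset\Hg$, $t,s\in I$, with the following properties.
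\begin{enumerate}
\item[\rm(a)] $U(t,s)$ is unitary and strongly continuous in $(t,s)$, and
$U(t,s)U(s,r)=U(t,r)$.
\item[\rm(b)] $U(t,s)\Yg(s)=\Yg(t)$, and $U(\cdot,s)\ph$ is a solution for
$\ph\in\Yg(s)$.
\item[\rm(c)] Every solution satisfies $u(t)=U(t,s)u(s)$.
\end{enumerate}
\end{definition}

The propagator $U(t,s)$ is then unique. Note that (c) assumes no bound on the
energy of $u$ at infinity.

The magnetic field is the skew-symmetric matrix $B_{jk}=\pa_jA_k-\pa_kA_j$. For real
skew-symmetric matrices put $\beta\cdot B=\sum_{j<k}\beta_{jk}B_{jk}$ and
$|B|=(B\cdot B)^{1/2}$. Let $\|B\|$ be the operator norm and $\Tr B$ the sum of the
positive eigenvalues of $iB$. The normal form of $B$ shows that
\begin{equation}\label{tr}
\Tr B=\max_{\|\beta\|\leq1}\beta\cdot B,\qquad
\|B\|\leq|B|\leq\Tr B\leq\sqrt{d/2}\,|B|,
\end{equation}
and that $\Tr B=|B|$ if $d\leq3$.

For smooth $t$-independent potentials, a theorem of Iwatsuka \cite{Iw} shows that $H$
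is essentially selfadjoint on $C_0^\infty(\R^d)$ if $V\geq-|B|-C\ax^2$ and
\begin{equation}\label{Iw}
|\pa_x^\alpha B|\leq C\ax^{|\alpha|}(1+|B|),\qquad|\alpha|=1,2.
\end{equation}
(He allows weights somewhat larger than $\ax$, which we do not consider.) Aiba and
Yajima \cite{AY} asked whether the condition on derivatives can be dropped.
Building on \cite{Ya}, they proved the following time-dependent result.

\begin{theorem}[{\cite[Theorem 1.10]{AY}}]\label{thAY}
Let $A(t,\cdot)\in C^3$ satisfy \eqref{Iw}. Let $V=V_1+V_2$, with
$V_1(t,\cdot)\in L^1_\loc$ and $V_2$ of Kato class uniformly in $t$, and let $A,V$
be absolutely continuous in $t$. Suppose that, for some $\theta<1$ and some
$Q_0\in C^1(\R^d)$ with $\ax\leq CQ_0$ and $|\nabla Q_0|\leq C\ax Q_0$,
\begin{gather*}
\theta|B|+V_1+C\ax^2\geq Q_0^2,\qquad
|\dot A|^2+|\dv\dot A|+|\nabla|\dot A|^2|\leq CQ_0^2,
\end{gather*}
and that $|\dot V|\leq C(-\Delta+Q_0^2)$ as forms. Then \eqref{Seq} has a unique
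unitary propagator acting continuously in the $t$-independent form domain of
$H(t)+C'\ax^2$, $C'$ large.
\end{theorem}

Two restrictions stand out. One is $\theta<1$. The other is that, unless $V$ is
large and positive, $|\dot A|\leq C(|B|^{1/2}+\ax)$, so that a strong field must be
almost static. For instance, the planar potentials
\begin{equation}\label{ex}
A(t,x)=(2+\sin t)\ax^m(-x_2,x_1),\qquad V=0
\end{equation}
are excluded for every $m>0$. Among later works, Ichinose and Aoki \cite{IA} treat
$\dot A$ of polynomial growth when $|\dot A|^2$ is dominated by a confining $V$, and
Frey and Weng \cite{FW} treat bounded fields. Neither covers \eqref{ex}.

We turn to our results. Their local hypotheses are as follows.

\begin{assumption}\label{ass}
$A\in C(I;L^2_\loc)$ and $V=V_0+W$, where $V_0\in L^\infty_\loc(I\times\R^d)$ and
$W=V_1+V_2\in C(I;L^1_\loc)$. For every $\ep>0$ there is $C_\ep$ such that
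\[
(|V_2(t)|f,f)\leq\ep\|\nabla f\|^2+C_\ep\|f\|^2,\qquad t\in I,\ f\in C_0^\infty(\R^d).
\]
\end{assumption}

The last condition holds for $V_2$ of Kato or Stummel class uniformly in $t$.

\begin{definition}
$B$ is slowly varying if each $B(t,\cdot)$ is a locally bounded Borel function and,
for every $\ep>0$, there is $\lambda>0$ such that
\[
|B(t,y)-B(t,x)|\leq\ep|B(t,x)|
\]
whenever $t\in I$, $|B(t,x)|\geq\lambda\ax^2$ and $|x-y|\leq\ep^{-1}|B(t,x)|^{-1/2}$.
\end{definition}

This limits neither the growth of $B$ nor the oscillation of a field of size
$O(\ax^2)$. We shall see that it follows from
\begin{equation}\label{grad}
|\nabla B|\leq\delta|B|^{3/2}+C_\delta\ax^3\quad\text{for every }\delta>0,
\end{equation}
which in turn follows from the case $|\alpha|=1$ of \eqref{Iw} by Young's inequality.

In the first theorem the electric field need only be small for an observer who moves
with some velocity $X(t,x)$. We write $DX=(\pa_kX_j)_{j,k}$ and
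$(BX)_j=\sum_kB_{jk}X_k$.

\begin{theorem}\label{drift}
Suppose Assumption \ref{ass} and the following conditions.
\begin{enumerate}
\item[\rm(1)] $B$ is slowly varying.
\item[\rm(2)] $V_1\geq-\theta\Tr B-C\ax^2$ for some $\theta<1$.
\item[\rm(3)] There is $X\in C^\infty(I\times\R^d;\R^d)$ with bounded $DX$ such that
the distributions
\begin{equation}\label{FG}
F=-\dot A-\nabla V_0+BX,\qquad G=\dot W+X\cdot\nabla W
\end{equation}
lie in $L^2_\loc(I\times\R^d)$ and $L^1_\loc(I\times\R^d)$ respectively. With
$Q^2=|V_1|+|B|+\ax^2$, for a.e.\ $t$ and all $f\in C_0^\infty(\R^d)$,
\begin{equation}\label{FGb}
\int\bigl(|F|^2+|G|+|\dot X|^2+|\nabla\dv X|^2\bigr)|f|^2dx
\leq C(\|\nabla f\|^2+\|Q(t)f\|^2).
\end{equation}
\end{enumerate}
Then the following statements hold.
\begin{enumerate}
\item[\rm(a)] Equation \eqref{Seq} is well posed, with
$\Yg(t)=\{u\in\Hg\colon\nabla_{A(t)}u,\ Q(t)u\in L^2\}$.
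\item[\rm(b)] If $X=0$ and $V_0=0$, then $\Yg(t)=\Yg$ is independent of $t$ and, for
$\ph\in\Yg$, $U(t,s)\ph$ is continuous in $\Yg$ and $C^1$ in the dual space $\Yg^*$.
\end{enumerate}
\end{theorem}

The case $X=0$, $V_0=0$ already contains Theorem \ref{thAY}. In general $F$ is the
Lorentz force of $(A,V_0)$ on a particle with velocity $X$. Where $B$ is invertible
it vanishes if $X$ is the classical $E\times B$ drift. This gives the next result,
which covers \eqref{ex}.

\begin{corollary}\label{symb}
Let $m\geq0$, and let $A,V$ be smooth and satisfy
\begin{equation}\label{sym}
|\pa_t^j\pa_x^\alpha A|\leq C\ax^{m+1-|\alpha|},\quad
|\pa_t^j\pa_x^\alpha V|\leq C\ax^{m+2-|\alpha|},\quad j+|\alpha|\leq3.
\end{equation}
If $B$ is invertible with $\|B^{-1}\|\leq C\ax^{-m}$ for $x$ outside a fixed ball,
then \eqref{Seq} is well posed.
\end{corollary}

Here $V$ may be as negative as $-|x|^2|B|$. For $t$-independent potentials in the
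plane, it was known that special $V$, such as most multiples of $B$, may lie below
$-|B|$; see \cite{TI}.

The second theorem treats the critical case $\theta=1$. We call a Borel function
$\beta(t,x)$ with values in the real skew-symmetric matrices \emph{admissible} if
$\|\beta\|\leq1$, if $\beta$ and $\hat\beta=(1+\beta^2)^{1/2}$ are locally Lipschitz
in $x$, and if $|\nabla\beta|+|\nabla\hat\beta|\leq C\ax$.

\begin{theorem}\label{crit}
Suppose Assumption \ref{ass} with $V_0=0$, and the following conditions for some
admissible $\beta$ and some ball $\Omega\subset\R^d$.
\begin{enumerate}
\item[\rm(1)] $B\in L^\infty_\loc(I\times\R^d)$.
\item[\rm(2)] $V_1\geq-\beta\cdot B-C\ax^2$, and $V_2=0$ for $x\notin\Omega$.
\item[\rm(3)] $\dot A\in L^2_\loc(I\times\R^d)$ and
$\dot B,\dot V\in L^1_\loc(I\times\R^d)$. With $Q^2=|V_1+\beta\cdot B|+\ax^2$, for
a.e.\ $t$ and all $f\in C_0^\infty(\R^d)$,
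\begin{equation}\label{critb}
\int\bigl(|\dot A|^2+|\dot V+\beta\cdot\dot B|\bigr)|f|^2dx
\leq C(\|\nabla f\|_{L^2(\Omega)}^2+\|Q(t)f\|^2).
\end{equation}
\end{enumerate}
Then \eqref{Seq} is well posed. The space $\Yg(t)$ is the domain of the closure of
the form of $H(t)+\Lambda\ax^2$ on $C_0^\infty(\R^d)$, $\Lambda$ large, and the
conclusions of Theorem \ref{drift}\,{\rm(b)} hold.
\end{theorem}

If $d=2$ and $B_{12}\geq0$, a constant $\beta$ gives $\beta\cdot B=|B|$, and no
spatial regularity of $B$ is needed. In general one derivative is enough.

\begin{corollary}\label{corcrit}
Suppose Assumption \ref{ass} with $V=V_1$. Let $B\in L^\infty_\loc(I\times\R^d)$ be
locally Lipschitz in $x$, and let
\begin{gather}
|\nabla B|\leq C\ax(|B|+\ax^2),\label{one}\\
V\geq-|B|-C\ax^2,\qquad
|\dot A|^2+|\dot B|+|\dot V|\leq C\bigl(\bigl|V+|B|\bigr|+\ax^2\bigr).\notag
\end{gather}
Then \eqref{Seq} is well posed.
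\end{corollary}

The last theorem marks the limits of these results.

\begin{theorem}\label{sharp}
In each of the following cases there are smooth $t$-independent $A,V$ with the stated
properties such that $H$ is not essentially selfadjoint on $C_0^\infty(\R^d)$ and
\eqref{Seq} is not well posed.
\begin{enumerate}
\item[\rm(1)] For $d\geq2$ and $\theta>1$: \eqref{Iw} holds and $V\geq-\theta|B|$.
\item[\rm(2)] For $d=2$ and $m,\ep>0$: $A$ and $B$ are as in Corollary \ref{symb}, and
$|\pa^\alpha V|\leq C_\alpha\ax^{m+2+\ep-|\alpha|}$ for all $\alpha$.
\item[\rm(3)] For $d\geq2$ and $\theta,\ep>0$: $V\geq-\theta|B|$ and, if $d\geq3$,
also $|\nabla B|\leq C|B|^{3/2}$ and $|\nabla B|\leq C\ax^{1+\ep}|B|$.
\item[\rm(4)] For $d\geq3$: \eqref{Iw} holds and $V=V_1+V_2$, with $V_1\geq-|B|$ and
$V_2$ of both Kato and Stummel class.
\item[\rm(5)] For $d\geq4$: \eqref{Iw} holds and $V\geq-\Tr B$.
\end{enumerate}
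\end{theorem}

Statement (3) answers the question of \cite{AY} in the negative. It also shows that
one $\delta$ does not suffice in \eqref{grad}, and that the factor $\ax$ in
\eqref{one} cannot be raised to a higher power. By (4), the conclusion of Theorem
\ref{crit} fails without a restriction on $V_2$ at infinity. By (5), $\theta=1$
cannot be allowed in Theorem \ref{drift} for $d\geq4$, even if $V=V_1$ and $X=0$.
We leave open whether a general drift can be added to Theorem \ref{crit}. We also do
not study invariance of operator domains, for which see \cite[Theorem 1.9]{AY}.

Section 2 lists the known results that we use. Section 3 proves two lower bounds for
$-\nabla_A^2$, which take the place of Iwatsuka's identity in \cite{AY}. Section 4
proves a criterion for well-posedness in a moving frame. Theorems \ref{drift},
\ref{crit} and \ref{sharp} are proved in Sections 5, 6 and 7.

\section{Preliminaries}

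\subsection{Magnetic forms}

For a form $q$ we write $q(u)=q(u,u)$. Let $\Cg$ be the space of bounded, compactly
supported functions in $H^1(\R^d)$. Mollifications of $f\in\Cg$ converge to $f$ in
$H^1$ and boundedly a.e. Hence the inequalities assumed in Section 1 for
$f\in C_0^\infty$ hold for $f\in\Cg$, and the forms below have the same closure on
$\Cg$ as on $C_0^\infty$. We fix $\chi\in C_0^\infty(\{|x|<2\})$ with
$0\leq\chi\leq1$ and $\chi=1$ for $|x|\leq1$, and put $\chi_n(x)=\chi(x/n)$.

\begin{lemma}[\cite{Si,LS}]\label{core}
Let $A\in L^2_\loc$ and $0\leq Z\in L^1_\loc$. Then $C_0^\infty(\R^d)$ is dense in the
Hilbert space $\{u\in\Hg\colon\nabla_Au,\ Z^{1/2}u\in L^2\}$, and
$|\nabla|u||\leq|\nabla_Au|$ for $u$ in this space.
\end{lemma}

\subsection{Kato's theorem for forms}

The following is a consequence of \cite[Theorem 5.2, Remarks 5.3, 5.4]{Ka}; the
deduction is carried out in \cite[Section 6]{AY}. For forms of class $C^1$ in $t$ it
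goes back to Kisy\'nski \cite{Ki}.

\begin{theorem}\label{kato}
Let $k(t)\geq1$, $t\in I$, be closed Hermitian forms in $\Hg$ with a common dense
domain $\Yg$, such that $k(t)(v)\leq e^{C|t-s|}k(s)(v)$. Let
$K(t)\colon\Yg\to\Yg^*$ be the associated operators. Then there is a strongly
continuous family of unitary operators $\tilde U(t,s)$, uniformly bounded in $\Yg$,
with $\tilde U(t,s)\tilde U(s,r)=\tilde U(t,r)$. For $\ph\in\Yg$, $\tilde U(t,s)\ph$
is continuous in $\Yg$ and $C^1$ in $\Yg^*$ with respect to $(t,s)$, and
$i\pa_t\tilde U(t,s)\ph=K(t)\tilde U(t,s)\ph$.
\end{theorem}

\subsection{Square roots of matrices}

\begin{lemma}[\cite{PS}; see also {\cite[Section 5.2]{SV}}]\label{root}
Let $m$ be a $C^2$ function on $\R^n$ with values in the nonnegative symmetric
matrices and with bounded second derivatives. Then $m^{1/2}$ is Lipschitz continuous.
\end{lemma}

\section{Lower bounds}

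The first bound comes from positivity of the Pauli operator. It will be important
that its error term does not depend on $A$.

\begin{lemma}\label{pauli}
Let $\beta(x)$ be real skew-symmetric with $\|\beta\|\leq1$, and let $\beta$ and
$\hat\beta$ be locally Lipschitz. For every $A\in L^2_\loc$ with $B\in L^1_\loc$ and
every $u\in\Cg$,
\[
\int\beta\cdot B\,|u|^2dx\leq\|\nabla_Au\|^2
+C_d\int(|\nabla\beta|^2+|\nabla\hat\beta|^2)|u|^2dx,
\]
where $C_d$ depends only on $d$.
\end{lemma}

\begin{proof}
Take Hermitian matrices $e_1,\dots,e_{2d}$ of size $2^d$ with
$e_je_k+e_ke_j=2\delta_{jk}$. For a real skew-symmetric $Z$ of size $2d$ put
$\sigma(Z)=-i\sum_{j<k}Z_{jk}e_je_k$. Extend $B$ by zeros to size $2d$. For a
matrix-valued $v$ with entries in $\Cg$ we have, in the Hilbert--Schmidt norm,
\begin{equation}\label{lich}
0\leq\Bigl\|\sum_{j=1}^de_j(\pa_j-iA_j)v\Bigr\|^2=\|\nabla_Av\|^2-(\sigma(B)v,v).
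\end{equation}
For smooth $A$ and $v$ this follows from $[\pa_j-iA_j,\pa_k-iA_k]=-iB_{jk}$. The
general case follows by mollifying $A$ and $v$.

Since $\beta$ and $\hat\beta$ commute, the skew-symmetric matrix
\[
J=\begin{pmatrix}\beta&\hat\beta\\-\hat\beta&-\beta\end{pmatrix}
\]
satisfies $J^2=-1$. Fix $x$, and choose an orthonormal basis of $\R^{2d}$ in which
$J_{2l-1,2l}=1$ are the only nonzero entries above the diagonal. Transforming the
$e_j$ accordingly, we get $\sigma(J)=\sum_{l=1}^d\tau_l$, where
$\tau_l=-ie_{2l-1}e_{2l}$ are commuting Hermitian involutions. So the spectrum of
$\sigma(J)$ lies in $\{-d,-d+2,\dots,d\}$, and the projection
$P=\prod_l\frac12(1+\tau_l)$ onto the eigenspace for $d$ is a fixed polynomial in
$\sigma(J)$. Hence $P(x)$ is locally Lipschitz, with $|\nabla P|\leq C_d|\nabla J|$.
Nonempty products of distinct $e_j$ have trace zero, so
\[
\tr P=1,\qquad\tr(\sigma(B)P)=J\cdot B=\beta\cdot B.
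\]
Apply \eqref{lich} to $v=uP$. Since $2\tr(P\nabla P)=\nabla\tr P^2=0$, we have
$|\nabla_Av|^2=|\nabla_Au|^2+|\nabla P|^2|u|^2$, and the lemma follows.
\end{proof}

The second bound is obtained by localization at the magnetic length. This is a
familiar method for smooth fields; see \cite{HM,CT}.

\begin{lemma}\label{melin}
If $B$ is slowly varying and $0<\theta'<1$, there is $C$ such that
\[
\theta'\int\Tr B(t,x)|u|^2dx\leq\|\nabla_{A(t)}u\|^2+C\|\ax u\|^2,
\qquad t\in I,\ u\in\Cg.
\]
\end{lemma}

\begin{proof}
We omit $t$. Fix a radial, radially nonincreasing $\rho\in C_0^\infty(\{|x|<1\})$ with
$\|\rho\|=1$. In this proof $C$ depends only on $d$ and $\rho$. For small $\ep>0$ take
$\lambda\geq\ep^{-2}$ as in the definition of slow variation, and put
\begin{gather*}
E=\{y\colon|B(y)|\geq\lambda\langle y\rangle^2\},\qquad
\ell(y)=(2\ep)^{-1}|B(y)|^{-1/2},\\
\rho_y(x)=\ell(y)^{-d/2}\rho\Bigl(\frac{x-y}{\ell(y)}\Bigr),\qquad
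m(x)=\int_E\rho_y(x)^2dy.
\end{gather*}
If $y\in E$ and $x\in\operatorname{supp}\rho_y$, then $|B(x)-B(y)|\leq\ep|B(y)|$, and so
\begin{equation}\label{ell}
1-\ep\leq\ell(y)/\ell(x)\leq1+\ep.
\end{equation}
As $\rho$ is monotone, it follows that
\[
m(x)\leq1+C\ep,\qquad\int_E|\nabla\rho_y(x)|^2dy\leq C\ep^2|B(x)|.
\]
If $|B(x)|\geq8\lambda\ax^2$, then $2\ell(x)\leq1$. Every $y$ with
$|y-x|\leq2\ell(x)$ then satisfies $|B(y)-B(x)|\leq\ep|B(x)|$, hence belongs to $E$
and satisfies \eqref{ell}. Thus $m(x)\geq1-C\ep$ for such $x$.

For $y\in E$, use \eqref{tr} to choose a constant $\beta$ with $\|\beta\|\leq1$ and
$\beta\cdot B(y)=\Tr B(y)$. Then $\beta\cdot B\geq(1-C\ep)\Tr B$ on
$\operatorname{supp}\rho_y$, and Lemma \ref{pauli} for $\rho_yu$ gives
\[
(1-C\ep)\int\Tr B\,|\rho_yu|^2dx\leq(1+\ep)\|\rho_y\nabla_Au\|^2
+(1+\ep^{-1})\|u\nabla\rho_y\|^2.
\]
Integration over $y\in E$ yields
\[
(1-C\ep)\int\Tr B\,|u|^2dx\leq(1+C\ep)\|\nabla_Au\|^2+C\lambda\|\ax u\|^2.
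\]
It remains to take $\ep$ small.
\end{proof}

\section{Moving frame}

Suppose Assumption \ref{ass}. Let $X$ be smooth with bounded $DX$, so that
$|X|\leq C\ax$. Suppose that $F$ and $G$ of \eqref{FG} lie in
$L^2_\loc(I\times\R^d)$ and $L^1_\loc(I\times\R^d)$. For a constant $\Lambda>0$ put
\[
A_X=A+\tfrac12X,\qquad F_X=F+2\Lambda x-\tfrac12(\dot X+X\cdot\nabla X),
\]
and define on $\Cg$
\begin{align*}
q(t)(u,v)&=(\nabla_{A_X}u,\nabla_{A_X}v)+((W+\Lambda\ax^2)u,v),\\
R(t)u&=-{}^t(DX)\nabla_{A_X}u+(iF_X-\tfrac12\nabla\dv X)u,\\
q'(t)(u,v)&=(Ru,\nabla_{A_X}v)+(\nabla_{A_X}u,Rv)+((G+2\Lambda x\cdot X)u,v).
\end{align*}
The form $q$ is the energy in the moving frame, and $q'$ will be its rate of change.

\begin{proposition}\label{prop}
Suppose that the following hold for all $u\in\Cg$.
\begin{enumerate}
\item[\rm(i)] For all $t$ and every ball $\Omega$, $q(t)(u)\geq\|u\|^2$ and
\[
\int_\Omega(|\nabla_Au|^2+|W||u|^2)dx\leq C_\Omega\,q(t)(u).
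\]
\item[\rm(ii)] For $t$ outside a fixed null set,
\[
\bigl\||DX|\nabla_{A_X}u\bigr\|^2+\|R(t)u\|^2+|q'(t)(u)|\leq Cq(t)(u).
\]
\end{enumerate}
Then $q(t)$ is closable, and \eqref{Seq} is well posed with $\Yg(t)$ the domain of
its closure. The conclusions of Theorem \ref{drift}\,{\rm(b)} hold if, in addition,
$X=0$, $V_0=0$ and
\begin{enumerate}
\item[\rm(iii)] $\|\ax u\|^2+q(0)(e^{i\tau\ax^2}u)\leq Cq(0)(u)$ for $|\tau|\leq1$.
\end{enumerate}
\end{proposition}

We combine the quadratic gauge transform of \cite{Ya,AY} with a change of variables
along the flow of $X$. Such changes of variables are standard for moving singularities
and moving domains \cite{OYY,DJ}. Here their purpose is to freeze the magnetic field,
as in Alfv\'en's theorem of magnetohydrodynamics. For uniqueness we combine
Wienholtz's cut-off argument with the integration in time used for weak solutions of
wave equations.

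\begin{proof}
\emph{Step 1. The transform.} Let $\Phi_t$ be the flow of $X$, with $\Phi_0(y)=y$, and
let $M=D\Phi_t$. The flow is global, and $M^{\pm1}$ are bounded. Write
$f^\sharp(t,y)=f(t,\Phi_t(y))$ and define
\begin{gather*}
\phi=V_0-\Lambda\ax^2+\tfrac14|X|^2-X\cdot A_X,\qquad
\gamma(t)=\int_0^t\phi^\sharp(s)\,ds,\\
S(t)u=e^{i\gamma}(\det M)^{1/2}u\circ\Phi_t,\qquad
a={}^tMA_X^\sharp+\nabla\gamma.
\end{gather*}
The operators $S(t)$ are unitary and strongly continuous. The field $B_X$ of $A_X$
satisfies $B_XX=BX+\frac14\nabla|X|^2-\frac12X\cdot\nabla X$. Since
$\dot M=(DX)^\sharp M$, the chain rule gives, in the sense of distributions,
\begin{equation}\label{adot}
\dot a={}^tM\bigl(\dot A_X-B_XX+\nabla(X\cdot A_X)+\nabla\phi\bigr)^\sharp
=-{}^tMF_X^\sharp.
\end{equation}
As $a(0)=A_X(0)$, the function $a$ is absolutely continuous with values in $L^2_\loc$.
Consequently $\gamma\in C(I;H^1_\loc)$, and $\dot\gamma\in L^2_\loc(I\times\R^d)$. So
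$S(t)\Cg=\Cg$, and $S$ maps onto itself the space $\mathcal T$ of bounded $H^1$
functions with compact support in $(0,T)\times\R^d$. Put
\[
N={}^tM^{-1}\bigl(\nabla-ia-\tfrac12\nabla\log\det M\bigr),\qquad
\tilde W=(W+\Lambda\ax^2)^\sharp.
\]
By \eqref{adot} and $\pa_t\log\det M=(\dv X)^\sharp$,
\begin{equation}\label{NS}
NS=S\nabla_{A_X},\qquad\dot NS=SR,\qquad
\pa_t\tilde W=(G+2\Lambda x\cdot X)^\sharp.
\end{equation}

By mollification, \eqref{weak} is equivalent to the same identity for
$\psi\in\mathcal T$. Insert $\nabla_A=\nabla_{A_X}+\frac i2X$ and integrate by parts
in one cross term. The integrand of \eqref{weak} becomes
\[
i\bigl(u,(\pa_t+X\cdot\nabla+\tfrac12\dv X+i\phi)\psi\bigr)+q(t)(u,\psi),
\]
and the operator acting on $\psi$ is $S^{-1}\pa_tS$. Let
$k(t)(v,w)=(Nv,Nw)+(\tilde Wv,w)$. We conclude that $u$ is a solution if and only if
$v=Su$ is weakly continuous, $Nv$ and $|\tilde W|^{1/2}v$ lie in
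$L^2_\loc(I\times\R^d)$, and
\begin{equation}\label{weak2}
\int_I\{i(v,\dot\psi)+k(t)(v,\psi)\}\,dt=0
\end{equation}
for all $\psi\in\mathcal T$, or equivalently for all smooth $\psi\in\mathcal T$.

\smallskip
\emph{Step 2. Existence.} On $\Cg$ we have $k(t)(v)=q(t)(S(t)^{-1}v)$. Let
$v_n\in\Cg$ be a Cauchy sequence for $k(t)$, with limit $v$ in $\Hg$. By (i),
$Nv_n\to Nv$ and $|\tilde W|^{1/2}v_n\to|\tilde W|^{1/2}v$ in $L^2_\loc$. Hence
$k(t)(v_n,w)\to(Nv,Nw)+(\tilde Wv,w)$ for $w\in\Cg$. If $v=0$, this gives
$k(t)(v_n)=\lim_mk(t)(v_n-v_m,v_n)\to0$. So $k(t)$ and $q(t)$ are closable.

By \eqref{NS}, $k(t)(v,w)$ is absolutely continuous for $v,w\in\Cg$, with derivative
$\dot k(t)(v,w)=q'(t)(S^{-1}v,S^{-1}w)$. By (ii), $k(t)(v)\leq e^{C|t-s|}k(s)(v)$. The
closures, still written $k(t)$, thus have a common domain $\Yg$, to which the
$\dot k(t)$ extend as uniformly bounded forms. Let $\tilde U$ be given by Theorem
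\ref{kato}, and put
\[
U(t,s)=S(t)^{-1}\tilde U(t,s)S(s),\qquad\Yg(t)=S(t)^{-1}\Yg.
\]
For $\ph\in\Yg$, the function $\tilde U(\cdot,s)\ph$ has locally finite energy by (i)
and satisfies \eqref{weak2}. This proves properties (a) and (b) of well-posedness.

If $X=0$ and $V_0=0$, then $S(t)=e^{-i\Lambda t\ax^2}$. Under (iii) this is a locally
bounded group in $\Yg=\Yg(0)$. It is continuous on vectors of $\Cg$, hence strongly
continuous in $\Yg$ and $\Yg^*$. Also $\ax^2$ is bounded from $\Yg$ to $\Yg^*$. So
$\Yg(t)=\Yg$, and $U$ inherits the regularity of $\tilde U$.

\smallskip
\emph{Step 3. Cut-offs.} By (i), multiplication by $\chi_n$ is bounded in $\Yg$. With
$\eta={}^tM^{-1}\nabla\chi_n$ we have, for $v,w\in\Cg$,
\[
k(v,\chi_n^2w)=k(\chi_nv,\chi_nw)+(N(\chi_nv),\eta w)-(\eta v,N(\chi_nw))
-(\eta v,\eta w).
\]
Here $\eta$ is bounded uniformly in $n$, and $\dot\eta=-{}^t(DX)^\sharp\eta$. Taking
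the real part for $v=w$ gives the first estimate below. Differentiating in $t$ and
using \eqref{NS} and (ii) gives the second:
\begin{gather}
\Re k(t)(v,\chi_n^2v)\geq k(t)(\chi_nv)-C\|v\|^2,\label{loc1}\\
|\dot k(t)(v,\chi_n^2w)|\leq
C(\|\chi_nv\|_\Yg+\|v\|)(\|\chi_nw\|_\Yg+\|w\|).\label{loc2}
\end{gather}
The constants do not depend on $n$, and both estimates extend to $v,w\in\Yg$.

\smallskip
\emph{Step 4. The primitive of a solution has finite energy.} Let $u$ be a solution,
$v=Su$ and $z(t)=\int_0^tv(s)ds$. Lemma \ref{core}, applied to the compactly supported
functions $S(t)^{-1}(\chi_nv(t))$, shows that $\chi_nv\in L^2(I;\Yg)$ for every $n$.
Thus $z_n=\chi_{3n}z\in C(I;\Yg)$. From \eqref{weak2} and an integration by parts in
time,
\begin{align}
i(v(t)-v(0),\chi_n^2w)&=\int_0^tk(s)(\chi_{3n}v(s),\chi_n^2w)\,ds\notag\\
&=k(t)(z_n(t),\chi_n^2w)-\int_0^t\dot k(s)(z_n(s),\chi_n^2w)\,ds\label{prim}
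\end{align}
for $w\in\Cg$, hence for $w\in\Yg$. Take $w=z_n(t)$, and recall that $v$ and $z$ are
bounded in $\Hg$. By \eqref{loc1} and \eqref{loc2}, $f_n(t)=1+\|\chi_nz(t)\|_\Yg$
satisfies
\[
f_n(t)^2\leq C+Cf_n(t)\int_0^tf_n(s)ds.
\]
Gronwall's inequality bounds $f_n$ uniformly in $n$ and $t$. Therefore $z$ is bounded
in $\Yg$, and $z_n(t)\to z(t)$ weakly in $\Yg$.

\smallskip
\emph{Step 5. Uniqueness.} Let $n\to\infty$ in \eqref{prim} for fixed $w\in\Cg$. With
$\dot K(s)\colon\Yg\to\Yg^*$ the operator of $\dot k(s)$, we obtain in $\Yg^*$
\[
i\dot z=K(t)z-r,\qquad r(t)=-iv(0)+\int_0^t\dot K(s)z(s)\,ds.
\]
The operators $K(t)^{-1}\colon\Yg^*\to\Yg$ are Lipschitz in $t$. So $g=K^{-1}r$ is
Lipschitz with values in $\Yg$, and
\[
\|g(0)\|_\Yg+\int_0^t\|\dot g\|_\Yg\,ds\leq C\|v(0)\|+C\int_0^t\|z\|_\Yg\,ds,
\]
where now $C$ is independent of $v$. The function $\zeta=z-g$ belongs to
$L^2(I;\Yg)\cap H^1(I;\Yg^*)$ and solves $i\dot\zeta=K\zeta-i\dot g$. Differentiating
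$(\zeta(s),\tilde U(s,t)\ph)$ in $s$ for $\ph\in\Yg$, we find
\[
\zeta(t)=-\tilde U(t,0)g(0)-\int_0^t\tilde U(t,s)\dot g(s)\,ds.
\]
Gronwall's inequality now gives $\|z(t)\|_\Yg\leq C\|v(0)\|$.

Apply this estimate to $v-\tilde U(\cdot,0)\ph_j$, where $\ph_j\in\Yg$ and
$\ph_j\to v(0)$ in $\Hg$. In the limit, $\int_0^t(v(s)-\tilde U(s,0)v(0))ds=0$ for all
$t$. By weak continuity $v(t)=\tilde U(t,0)v(0)$, which proves property (c).
\end{proof}

\section{Proof of Theorem \ref{drift}}

We may assume $\theta\geq0$. The negative part of $V_1$ satisfies
$V_{1-}\leq\theta\Tr B+C\ax^2$. Use Lemma \ref{melin} with $\theta<\theta'<1$, and
apply the hypothesis on $V_2$ to $|u|$. For small $\delta>0$ and $u\in\Cg$ we get
\[
\int\bigl((1+\delta)V_{1-}+\delta|B|+|V_2|\bigr)|u|^2dx
\leq(1-2\delta)\|\nabla_Au\|^2+C\|\ax u\|^2.
\]
Also $\|\nabla_{A_X}u\|^2\geq(1-\delta)\|\nabla_Au\|^2-C\|\ax u\|^2$. Hence, for large
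$\Lambda$,
\begin{equation}\label{equiv}
\delta(\|\nabla_Au\|^2+\|Qu\|^2)\leq q(t)(u)\leq C(\|\nabla_Au\|^2+\|Qu\|^2),
\end{equation}
and $q(t)(u)\geq\|u\|^2$. This gives (i) and (iii) of Proposition \ref{prop}. By Lemma
\ref{core} it also identifies $\Yg(t)$. Finally, $DX$ is bounded,
$|F_X|\leq|F|+|\dot X|+C\ax$ and $|x\cdot X|\leq C\ax^2$. So (ii) follows from
\eqref{equiv} and \eqref{FGb} with $f=|u|$. \qed

\medskip
We next check that \eqref{grad} implies slow variation. Let $\ep<1$,
$\lambda\geq\ep^{-2}$ and $|B(x)|\geq\lambda\ax^2$, so that
$r_0=\ep^{-1}|B(x)|^{-1/2}\leq1$. On any ball about $x$ of radius at most $r_0$ on
which $|B|\leq2|B(x)|$, we have
\[
|\nabla B|\leq(3\delta+8C_\delta\lambda^{-3/2})|B(x)|^{3/2}\leq\ep^2|B(x)|^{3/2},
\]
if $\delta$ is chosen small and then $\lambda$ large. Thus $|B-B(x)|\leq\ep|B(x)|$ on
that ball. By continuity the radius can be increased to $r_0$.

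In particular $B$ is slowly varying under the hypotheses of Theorem \ref{thAY}. These
also give $Q_0\leq CQ$, and bound $\dot A(t)$ in $L^2_\loc$ and $\dot V(t)$ in
$L^1_\loc$. So they imply the hypotheses of Theorem \ref{drift} with $X=0$ and $V_0=0$.

\begin{proof}[Proof of Corollary \ref{symb}]
Take $V_0=V$, $W=0$ and, for a large $n$,
\[
X=(1-\chi_n)B^{-1}(\dot A+\nabla V).
\]
By \eqref{sym}, $|\pa_t^j\pa_x^\alpha X|\leq C\ax^{1-|\alpha|}$ for $j+|\alpha|\leq2$.
Moreover $F=-\chi_n(\dot A+\nabla V)$ is bounded, $G=0$, and
$|\nabla B|\leq C(1+|B|)$. So Theorem \ref{drift} applies.
\end{proof}

\section{Proof of Theorem \ref{crit}}

We apply Proposition \ref{prop} with $X=0$. The form $q(t)$ need no longer control
$\|\nabla_Au\|$. Instead we use the fact that Lemma \ref{pauli} holds for all vector
potentials at once. By that lemma there is $C_0$ such that
\[
\pi_{A'}(u)=\|\nabla_{A'}u\|^2-(\beta(t)\cdot B'\,u,u)+C_0\|\ax u\|^2\geq0,
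\qquad u\in\Cg,
\]
for every $t$ and every $A'\in L^2_\loc$ with field $B'\in L^1_\loc$.

Given a ball $\Omega'$, choose smooth real $\eta_1,\eta_2$ with
$\eta_1^2+\eta_2^2=1$, $\eta_1\in C_0^\infty$ and $\eta_1=1$ on $\Omega'$. Then
\[
\pi_A(\eta_1u)+\pi_A(\eta_2u)=\pi_A(u)+\|u\nabla\eta_1\|^2+\|u\nabla\eta_2\|^2.
\]
Since $\pi_A(\eta_2u)\geq0$ and $B$ is locally bounded,
\begin{equation}\label{locell}
\|\nabla_A(\eta_1u)\|^2\leq\pi_A(u)+C_{\Omega'}\|u\|^2.
\end{equation}
Taking $\Omega'=\Omega$ gives $(|V_2|u,u)\leq\frac12\pi_A(u)+C\|u\|^2$. Now
\[
q(t)(u)=\pi_A(u)+\bigl((V_1+\beta\cdot B+V_2+(\Lambda-C_0)\ax^2)u,u\bigr),
\]
so for large $\Lambda$ condition (2) yields
\begin{equation}\label{low}
q(t)(u)\geq\tfrac12\pi_A(u)+\|Qu\|^2.
\end{equation}
As $|V_1|\leq Q^2+|\beta\cdot B|$, condition (i) follows from \eqref{locell} and
\eqref{low}.

For a.e.\ $t$, the vector potential $F_0=-\dot A+2\Lambda x$ has field $-\dot B$, and
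$Ru=iF_0u$. Therefore
\[
\pi_{A\mp F_0}(u)=\pi_A(u)\pm l(u)+\|F_0u\|^2,\qquad
l(u)=2\Re(Ru,\nabla_Au)-(\beta\cdot\dot B\,u,u).
\]
The left side is nonnegative for both signs, so $|l(u)|\leq\pi_A(u)+\|F_0u\|^2$. Since
\[
q'(t)(u)=l(u)+((\dot V+\beta\cdot\dot B)u,u),
\]
condition (ii) follows from \eqref{critb} with $f=|u|$, \eqref{locell} and \eqref{low}.

In the same way, $\pi_{A-2\tau x}(u)+\pi_{A+2\tau x}(u)=2\pi_A(u)+8\tau^2\|xu\|^2$ gives
\[
q(0)(e^{i\tau\ax^2}u)-q(0)(u)=\pi_{A-2\tau x}(u)-\pi_A(u)
\leq\pi_A(u)+8\tau^2\|xu\|^2.
\]
Together with \eqref{low} this proves (iii), and the theorem follows. \qed

\begin{proof}[Proof of Corollary \ref{corcrit}]
Let $(\beta,\mu)=(B,\ax^2)/(|B|^2+\ax^4)^{1/2}$. Then
$|B|-\ax^2\leq\beta\cdot B\leq|B|$, and $|\nabla\beta|+|\nabla\mu|\leq C\ax$ by
\eqref{one}. We have $1+\beta^2=m(\beta,\mu)$, where
$m(\beta,\mu)=(|\beta|^2+\mu^2)1+\beta^2$. By \eqref{tr}, this quadratic polynomial
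takes nonnegative values for all skew-symmetric $\beta$ and real $\mu$. Lemma
\ref{root} gives $|\nabla\hat\beta|\leq C\ax$. So $\beta$ is admissible, and Theorem
\ref{crit} applies.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

It suffices to find a smooth $u$ with $u,Hu\in\Hg$ and $\Im(Hu,u)\neq0$. Indeed, the
adjoint of $H|_{C_0^\infty}$ is then not symmetric, so $Hw=\pm iw$ for some nonzero
$w\in\Hg$ and one of the signs. By elliptic regularity $w$ is smooth, and
$e^{\pm t}w$ is a solution of \eqref{Seq} whose norm is not constant. Since
\[
\Im(\bar uHu)=-\dv j,\qquad j=\Im(\bar u\nabla_Au),
\]
we need a nonzero flux of $j$ to infinity. An example extends to higher dimensions on
multiplying $u$ by a nonzero $C_0^\infty$ function of the new variables.

\subsection{Escape along a curve in the plane}

Let $(r,\vartheta)$ be polar coordinates, $|\vartheta|<\pi$, and let
$\nabla^\perp=(-\pa_2,\pa_1)$. The radial component of $\nabla^\perp f$ is
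$-r^{-1}\pa_\vartheta f$, and the field of $g\nabla^\perp f$ is
$B_{12}=\dv(g\nabla f)$. For $\kappa>1$, the function $s=r^\kappa\sin\kappa\vartheta$
is harmonic and $|\nabla s|=\kappa r^{\kappa-1}$.

Let $\zeta=\zeta_1(r)\zeta_2(\vartheta)$ be a smooth cut-off supported in
$\{r\geq1,\ |\vartheta|\leq\pi/(2\kappa)\}$, with $\zeta_1=1$ for $r\geq2$ and
$\zeta_2=1$ for $|\vartheta|\leq\pi/(4\kappa)$. Suppose that, near
$\operatorname{supp}\zeta$,
\begin{equation}\label{rev}
u_0>0,\qquad\dv(u_0^2A)=0,\qquad V=\Delta u_0/u_0-|A|^2.
\end{equation}
Then $Hu_0=0$ there, and $u=\zeta u_0$ has current $j=-\zeta^2u_0^2A$. Below, $u_0$ is
$e^{-\omega s^2/2}$ times a power of $r$, with $\omega\geq1$, and $A$ has polynomial
growth. Since $|s|\geq r^\kappa/2$ where $r>2$ and $\nabla\zeta\neq0$, the function
$Hu=[H,\zeta]u_0$ decreases rapidly. Note also that
$\int\zeta^2e^{-\omega s^2}r\,d\vartheta\leq Cr^{1-\kappa}$.

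\paragraph{Proof of (1).} Take $\kappa=3$, so that $s$ is a polynomial. For
$1<\omega<\theta$ and $\delta>0$ put
\[
u_0=e^{-\omega s^2/2},\quad A=(s+\delta)\nabla^\perp s,\quad
V=\bigl(\omega^2s^2-\omega-(s+\delta)^2\bigr)|\nabla s|^2.
\]
Then \eqref{rev} holds, and $B_{12}=|\nabla s|^2=9|x|^4$ satisfies \eqref{Iw}.
Minimizing in $s$ gives
\[
V\geq-\Bigl(\omega+\frac{\delta^2\omega^2}{\omega^2-1}\Bigr)|B|\geq-\theta|B|
\]
for small $\delta$. We have $\|u\|^2\leq C\int_1^\infty r^{-2}dr$. The flux through the
circle of radius $r$ is
$\int\zeta^2e^{-\omega s^2}(s+\delta)\pa_\vartheta s\,d\vartheta$, which tends to
$\delta\sqrt{\pi/\omega}\neq0$.

\paragraph{Proof of (2).} We may assume $\ep<m$. Take $\kappa=1+m/2$,
$g=r^{2+\ep-\kappa}$ and $\ph=-\frac12(s^2+\log g)$. Near $\operatorname{supp}\zeta$ put
\[
u_0=e^\ph,\quad A=-\nabla^\perp\ph+g\nabla^\perp s,\quad
V=\Delta\ph+2g\nabla\ph\cdot\nabla s-g^2|\nabla s|^2.
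\]
Then $u_0^2A=-\frac12\nabla^\perp(u_0^2)+e^{-s^2}\nabla^\perp s$. So \eqref{rev} holds,
and the flux tends to $\sqrt\pi$. Moreover $\|u\|^2\leq C\int_1^\infty r^{-1-\ep}dr$.
The functions $\nabla\ph$ and $g\nabla s$ are symbols of orders $m+1$ and $1+\ep$, so
$V$ is a symbol of order $m+2+\ep$.

To extend the potentials, take a cut-off $\tilde\zeta$ of the same product form, equal
to $1$ near $\operatorname{supp}\zeta$ and supported in
$\{r\geq\frac12,\ |\vartheta|\leq\frac34\pi\}$. Replace $V$ by $\tilde\zeta V$. Since
$4s\nabla^\perp s=\nabla^\perp r^{2\kappa}-\nabla(r^{2\kappa}\sin2\kappa\vartheta)$, we
may extend $A$ by
\[
A=\tfrac14\nabla^\perp r^{2\kappa}
-\tfrac14\nabla(\tilde\zeta r^{2\kappa}\sin2\kappa\vartheta)
+\tilde\zeta\bigl(\tfrac12\nabla^\perp\log g+g\nabla^\perp s\bigr),
\]
with $r^{2\kappa}$ smoothed in $r<\frac12$. This is a symbol of order $m+1$, and
$B_{12}=\kappa^2r^m+O(r^\ep)$ at infinity.

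\subsection{Escape along an axis}

Let $z$ be one of the coordinates, $p=\langle z\rangle^{1+\ep}$ and
$\Theta=\int_0^zp$; for (4) and (5) take $\ep=1$. All derivatives of $p$ are $O(p)$, and
$p^{-1/2}\in L^2(\R)$. Extend $\zeta_1$ by zero to $z\leq1$. The function
$\psi_0=\zeta_1(z)p^{-1/2}e^{i\Theta}$ satisfies
\[
-\psi_0''-p^2\psi_0=O(p^{-1/2}),\qquad\psi_0'=ip\psi_0+O(p^{-1/2}).
\]
We also need an oscillating variant. For a constant $L>2$ let
\[
\phi=L\int_0^zp^3,\quad w=-2p^2\cos^2\phi,\quad
c=\frac{\cos2\phi}{4L^2p^4},\quad\psi=(1+c)\psi_0.
\]
Then $w=-p^2-p^2\cos2\phi$, $c'=O(p^{-1})$ and $c''=-p^2\cos2\phi+O(p^{-1})$. Hence
\begin{equation}\label{psi}
-\psi''+w\psi=O(p^{-1/2}),\quad\psi'=ip\psi+O(p^{-1/2}),\quad
\lim_{z\to\infty}p|\psi|^2=1.
\end{equation}
Below, $A$ has no $z$-component, and we compute the flux through hyperplanes
$z=\text{const}\to\infty$. The letter $f$ denotes a $C_0^\infty$ function with $\|f\|=1$.

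\paragraph{Proof of (3).} Take $L>\max(2,2/\theta)$. For $d=2$ let $z=x_1$,
$A=(0,\sin\phi)$, $V=w$ and $u=\psi(z)f(x_2)$. Then $|B|=Lp^3|\cos\phi|$, so
$V\geq-\theta|B|$. As $A$ is bounded, \eqref{psi} shows that $u,Hu\in\Hg$ and that the
flux tends to $1$.

For $d=3$ let $z=x_3$, $A=p(\cos L\Theta,\sin L\Theta,0)$ and $V=-2p^2$. Then
$|B|\geq Lp^2$ and $|\nabla B|\leq Cp^3$, which gives the stated inequalities. We have
$H=-\Delta-p^2+2iA\cdot\nabla$. For $f=f(x_1,x_2)$ and $f_\pm=(i\pa_1\pm\pa_2)f$,
\begin{gather*}
2iA\cdot\nabla f=p\sum_\pm e^{\pm iL\Theta}f_\pm,\\
(-\pa_z^2-p^2)(p^{-1}e^{\pm iL\Theta}\psi_0)
=L(L\pm2)\,p\,e^{\pm iL\Theta}\psi_0+O(p^{-1/2}).
\end{gather*}
Therefore
\[
u=\psi_0\Bigl(f-\sum_\pm\frac{e^{\pm iL\Theta}f_\pm}{L(L\pm2)p}\Bigr)
\]
satisfies $Hu=O(p^{-1/2})$, and it has compact support in $(x_1,x_2)$. For large $z$ we
have $u=\psi_0(f+O(p^{-1}))$ and $\pa_zu=\psi_0(ipf+O(1))$, so the flux tends to $1$.

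\paragraph{Proof of (4).} Let $d=3$, $z=x_3$, $\varrho=(x_1^2+x_2^2)^{1/2}$ and
\[
b=p^{10},\quad A=\tfrac12b\,(-x_2,x_1,0),\quad\mu=10p',\quad
h=b^{1/2}e^{-(b+i\mu)\varrho^2/4}.
\]
Then $B_{12}=b$ and $|\pa^\alpha B|\leq C\ax b$, so \eqref{Iw} holds. On functions of
$(\varrho,z)$ we have $-\nabla_A^2=-\Delta+b^2\varrho^2/4$. With $\xi=b\varrho^2$,
\begin{align*}
(-\pa_1^2-\pa_2^2+\tfrac14b^2\varrho^2-b)h
&=\bigl(i\mu(1-\tfrac12\xi)+\tfrac14\mu^2\varrho^2\bigr)h,\\
2ip\,\pa_zh&=\bigl(i\mu(1-\tfrac12\xi)+\tfrac12p\mu'\varrho^2\bigr)h.
\end{align*}
The right sides differ by $O(\xi|h|)$, and $|\pa_zh|+|\pa_z^2h|\leq C(1+\xi)^2|h|$. So
by \eqref{psi} the function $u=\psi h$ satisfies
\begin{equation}\label{beam}
|(-\nabla_A^2-b+w)u|\leq Cp^{-1/2}(1+\xi)^2|h|.
\end{equation}
The right side lies in $\Hg$, because $\int(1+\xi)^4|h|^2dx_1dx_2$ is finite and
independent of $z$. The flux tends to $\int|h|^2dx_1dx_2=2\pi$.

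Put $V_1=-b\geq-|B|$ and $V_2=w(z)\chi(p^4x_1,p^4x_2)$, with $\chi$ the planar cut-off
of Section 2. Where $V_2\neq w$ we have $\varrho\geq p^{-4}$, so
$|V_2-w|\leq2p^2\leq2\xi$. Hence $Hu\in\Hg$ by \eqref{beam}. Where $V_2\neq0$ we have
$\varrho\leq2p^{-4}$, so $|V_2|\leq C\varrho^{-1/2}$. In any dimension $d\geq3$, the
integrals of $\varrho^{-1/2}$ and $\varrho^{-1}$ over a ball of radius $r$ are at most
$Cr^{d-1/2}$ and $Cr^{d-1}$. Summing over dyadic shells gives
\[
\sup_x\int_{|x-y|<r}\Bigl(\frac{|V_2(y)|}{|x-y|^{d-2}}
+\frac{|V_2(y)|^2}{|x-y|^{d-3}}\Bigr)dy\leq Cr^{3/2},\qquad r\leq1.
\]
This implies both the Kato and the Stummel condition.

\paragraph{Proof of (5).} Let $d=4$. Keep $A_1,A_2,A_3$ from the proof of (4), and put
$A_4=\sin\phi(z)$, $V=-b+w$ and $u=\psi h f(x_4)$. The only new component of the field
is $B_{34}=Lp^3\cos\phi$. Its derivatives of order at most two are $O(p^9)=O(b)$, so
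\eqref{Iw} still holds. By \eqref{tr},
\[
\Tr B\geq|B_{12}|+|B_{34}|\geq b-w=-V.
\]
Since $A_4$ is bounded, \eqref{beam} gives $Hu\in\Hg$, and the flux again tends to
$2\pi$. This completes the proof of Theorem \ref{sharp}. \qed

\end{document}
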